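\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\q}{\mathcal Q}
\newcommand{\h}{\mathcal H}
\newcommand{\f}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title{On the Go Theorem for the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I give an elementary proof of Gotay's theorem that the torus admits a
full quantization. Fourier series and cutoff functions take the place
of the Weil-Brezin-Zak transform and the metaplectic representation.
The same proof works for every nonzero Chern class.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

A quantization is expected to turn Poisson brackets into commutators,
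and to represent a few basic observables irreducibly. Prequantization
meets the first demand for all observables at once \cite{k}, but the
second is often incompatible with it. The classical example, due to
Groenewold and Van Hove, is $\R^{2n}$ with its linear observables
\cite{gr,vh}; the sphere with its spin components is another
\cite{ggh}. In 1995 Gotay found that on the torus both demands can be
met \cite{go1}. His result is phrased in the following terms, where
$M$ is a connected symplectic manifold and Planck's constant is $1$.

\begin{defn}
A {\sl prequantization} of $C^\infty(M)$ assigns to each real
observable $f$, linearly, an essentially self-adjoint operator $\q(f)$
on a common invariant dense domain in a Hilbert space, in such a way
that
\begin{enumerate}
\item[({\em i\/})] $\q(\{f,g\}) = 2\pi i\,[\q(f),\q(g)]$,
\item[({\em ii\/})] $\q(1) = I$.
\end{enumerate}
\end{defn}

I extend $\q$ to complex observables by linearity. Call a set $\f$ of
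observables {\sl complete} if only the constants Poisson commute with
all of its members.

\begin{defn}
Given a finite complete set $\f$, a prequantization $\q$ is a {\sl
full quantization} of $(C^\infty(M),\f)$ if it represents $\f$
irreducibly, that is,
\begin{enumerate}
\item[({\em iii\/})] every bounded operator commuting with $\q(f)$ for
all $f\in\f$ is a scalar.
\end{enumerate}
\end{defn}

Gotay's ``Go Theorem'' asserts that the Kostant-Souriau
prequantization of $T^2$ with Chern class $1$ is a full quantization
for
\[
\f=\{e^{\pm 2\pi ix},\,e^{\pm 2\pi iy}\}.
\]
His proof, the only one I know of in the literature, moves the problem
to $L^2(\R)$ by the Weil-Brezin-Zak transform, finds the Lie algebra
sp$(2,\R)$ there, and uses analytic vectors to pass to the metaplectic
group. It then relies on the irreducibility and the inequivalence of
the even and odd parts of the metaplectic representation. See also
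\cite[\S4.3]{ggt}, \cite[\S5.5]{go2} and \cite{v}.

Here I show that none of this is needed. An operator commuting with
$\q(\f)$ commutes with every $\q(f)$, since brackets of the four
exponentials yield all the nonconstant ones. Taking $f$ to be a cutoff
function shows that it is multiplication by a function, and taking $f$
to be locally a coordinate shows that this function is constant.

The ingredients have precedents. That $\f$ generates a dense
subalgebra is remarked in \cite[\S4]{go1}, but is not used in the
proof there. That prequantizations can be irreducible on the {\em
entire\/} Poisson algebra is known from the work of Chernoff \cite{c}
and Tuynman \cite{t}. Steps 2 and 3 below are a direct proof of this
for the torus, and I claim no novelty for their
conclusion.\footnote{I cite \cite{c,t} from memory; their arguments
may overlap with these two steps. No result from either paper is
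used.} The point of this note is that the Go Theorem reduces to that
statement, and that both the reduction and the statement take only a
few lines of elementary analysis.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Prequantization}

This section recalls the standard construction, in the conventions of
\cite{go1}. Fix an integer $N\neq 0$, and give $T^2=\R^2/\Z^2$ the
symplectic form $N\,dx\wedge dy$. Hamiltonian vector fields and
brackets are
\[
X_f=\frac1N\,(f_x\partial_y-f_y\partial_x),\qquad \{f,g\}=X_fg.
\]
If $g$ Poisson commutes with $\f$ then $g_x=g_y=0$, so $\f$ is
complete.

The smooth sections of the prequantum bundle of Chern class $N$ form
the space $\Gamma$ of smooth functions on $\R^2$ with
\[
\phi(x+m,y+n)=e^{2\pi iNmy}\phi(x,y),\qquad m,n\in\Z.
\]
Restriction to the open square $S=(0,1)^2$ makes $\Gamma$ a dense
subspace of $\h=L^2(S)$, with inner product
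$\langle\phi,\psi\rangle=\int_S\phi\bar\psi$. A function in
$C_c^\infty(S)$ can be regarded either as an element of $\Gamma$ or as
an observable, by extending it quasi-periodically or periodically.

The covariant derivatives $\nabla_{\partial_x}=\partial_x$ and
$\nabla_{\partial_y}=\partial_y-2\pi iNx$ preserve $\Gamma$, and the
prequantization map is
\begin{equation}\label{pm}
\q_N(f)=f+\frac{1}{2\pi i}\nabla_{X_f}
       =f-xf_x+\frac{1}{2\pi i}X_f .
\end{equation}
Condition ({\em ii\/}) is evident, and ({\em i\/}) follows from
$[\nabla_{X_f},\nabla_{X_g}]=\nabla_{X_{\{f,g\}}}-2\pi i\{f,g\}$. For
real $f$ the operator $\q_N(f)$ is essentially self-adjoint on
$\Gamma$.\footnote{The flow $\Phi_s$ of $X_f$ is complete and preserves
area, so
$U_s\phi=\exp\big(2\pi i\int_0^s(f-xf_x)\circ\Phi_r\,dr\big)\,
\phi\circ\Phi_s$ defines a strongly continuous unitary group. It
preserves $\Gamma$ and has derivative $2\pi i\q_N(f)$ there. The
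generator of such a group is essentially self-adjoint on any dense
invariant subspace of its domain \cite[Thm.~VIII.10]{rs}.} Thus $\q_N$
is a prequantization. From now on I write $\q$ for $\q_N$.

By \eqref{pm} and the Leibniz rule, for $\phi,\psi\in\Gamma$,
\begin{equation}\label{leib}
\big(\q(f)\phi\big)\,\bar\psi-\phi\,\overline{\q(\bar f)\psi}
=\frac{1}{2\pi i}\{f,\phi\bar\psi\}.
\end{equation}
A bracket integrates to zero over $T^2$, so $\q(\bar f)$ is the formal
adjoint of $\q(f)$. I shall say that a bounded operator $T$ on $\h$
{\sl commutes} with $\q(f)$ if
\begin{equation}\label{com}
\langle T\q(f)\phi,\psi\rangle=\langle T\phi,\q(\bar f)\psi\rangle
\qquad\text{for all }\phi,\psi\in\Gamma .
\end{equation}
This is the usual weak commutation \cite{p}. It holds whenever $T$
commutes with $\q(f)$ on $\Gamma$, or with its closure, or with the
spectral projections of $\q(\operatorname{Re}f)$ and
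$\q(\operatorname{Im}f)$. So proving ({\em iii\/}) in the sense of
\eqref{com} proves it in each of these senses too.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Go Theorem}

The proof turns on a feature of \eqref{pm}: on an open set where $f$
is constant, $\q(f)$ is just multiplication by that constant. Gotay's
theorem is the case $N=1$ of the following.

\begin{thm}[Go Theorem]\label{go}
For every $N\neq0$, the map $\q_N$ is a full quantization of
$(C^\infty(T^2),\f)$.
\end{thm}

\begin{proof}
Only ({\em iii\/}) remains. Let $T$ be bounded and commute with
$\q(f)$ for all $f\in\f$.

\medskip\noindent
{\em Step 1: $T$ commutes with every $\q(f)$.}
The complex observables satisfying \eqref{com} form a vector space
$\fa$ which contains $1$ and is closed under $C^1$ limits. It is also
closed under brackets, by ({\em i\/}), since for $f,g\in\fa$ two
applications of \eqref{com} give
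\[
\langle T\q(f)\q(g)\phi,\psi\rangle
=\langle T\phi,\q(\bar g)\q(\bar f)\psi\rangle .
\]
Now the exponentials $e_{m,n}=e^{2\pi i(mx+ny)}$ satisfy
\[
\{e_{m,n},e_{0,\pm1}\}=\mp\frac{4\pi^2m}{N}\,e_{m,n\pm1},\qquad
\{e_{m,n},e_{\pm1,0}\}=\pm\frac{4\pi^2n}{N}\,e_{m\pm1,n}.
\]
So, without leaving $\fa$, one can move the index $(m,n)$ along any
column $m\neq0$ and any row $n\neq0$. Such moves lead from $(1,0)$ to
every point of $\Z^2$ but the origin, and $e_{0,0}=1$. Thus $\fa$
contains all the $e_{m,n}$. The Fourier series of a smooth function
converges in $C^1$, so $\fa$ contains every observable.

\medskip\noindent
{\em Step 2: $T$ is multiplication by a function.}
Let $R\subset S$ be an open rectangle, and take $\phi\in
C_c^\infty(R)$ and $\psi\in C_c^\infty(S\setminus\overline R)$. Choose
a real $f\in C_c^\infty(R)$ equal to $1$ near $\supp\phi$. Then
\[
\q(f)\phi=\phi\qquad\text{and}\qquad\q(f)\psi=0,
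\]
so \eqref{com} gives $\langle T\phi,\psi\rangle=0$ and, with $\phi$
and $\psi$ interchanged, $\langle T\psi,\phi\rangle=0$. By density,
$T$ preserves both summands of
$\h=L^2(R)\oplus L^2(S\setminus\overline R)$. In other words, it
commutes with multiplication by the indicator function $\chi_R$.

Let $t\in L^2(S)$ be the image under $T$ of the constant function $1$.
Then $T\chi_R=t\chi_R$ for every $R$. Approximating uniformly by step
functions, one obtains $T\phi=t\phi$ for all $\phi\in C_c^\infty(S)$.

\medskip\noindent
{\em Step 3: The function is constant.}
Given $\phi\in C_c^\infty(S)$, choose a real $\psi\in C_c^\infty(S)$
equal to $1$ near $\supp\phi$, so that $\phi\bar\psi=\phi$. By Step 2
and \eqref{leib}, equation \eqref{com} now reads
\[
\int_S t\,\{f,\phi\}=0 .
\]
The choices $f=x\psi$ and $f=y\psi$ give $\int_St\,\phi_y=0$ and
$\int_St\,\phi_x=0$. Both distributional derivatives of $t$ therefore
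vanish on the connected set $S$, and $t$ is constant. As
$C_c^\infty(S)$ is dense in $\h$, the operator $T$ is a scalar.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Discussion}

First, the proof locates the difference between the torus and the
examples with an obstruction. The set $\f$ enters only in Step 1, and
could be replaced by any set which, together with $1$, generates a
$C^1$-dense Lie subalgebra of $C^\infty(T^2)$. The linear observables
on $\R^{2n}$ and the spin components on $S^2$ generate
finite-dimensional Lie algebras, so for them Step 1 never reaches a
cutoff function. The Schr\"odinger representation carried by $\h$ when
$|N|=1$ plays no part.

Second, Gotay asks in \cite[\S4]{go1} whether $\q_N$ can give a full
quantization when $|N|>1$. By Theorem \ref{go} it always does. This is
consistent with his Proposition 2, according to which $\q_N$ is
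reducible on $\{e^{\pm2\pi iNx},e^{\pm2\pi iNy}\}$ for $|N|>1$. Those
functions generate only observables of period $1/|N|$, so Step 1 does
not apply to them. For the same reason my argument does not address
the later variant \cite[\S4.3]{ggt} in which $N=1$ and the basic
observables have higher frequency.

Finally, Velhinho \cite{v} has objected to this quantization on
physical grounds, because bounded observables such as $\sin2\pi x$
acquire unbounded spectra. The ease with which ({\em iii\/}) is
verified here supports his view that irreducibility alone is a weak
requirement.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
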